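\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1.3in,top=1.05in,right=1.3in,bottom=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Noether--Lefschetz general rational curves]{Noether--Lefschetz general rational curves\\ on K3 moduli spaces of general type}
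\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of K3 surfaces of degree $d$ is of general type for $d=100$, $130$, $142$, $148$, $158$. We prove that in these degrees it nevertheless contains a Hodge generic uniruled subvariety of dimension at least $9$. As a consequence, infinitely many K3 surfaces of degree $d$ and geometric Picard rank $1$ are defined over a single number field. The proof deforms a Shimura curve of genus $0$ out of every Noether--Lefschetz divisor, and uses no projective model.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK_d$ be the 19-dimensional coarse moduli space of primitively quasi-polarized K3 surfaces of even degree $d$. A point of $\KK_d$ is \emph{Noether--Lefschetz general} if the surface has geometric Picard rank 1. Such points exist over $\Qbar$ for every $d$, by Ellenberg~\cite{ellenberg}. Auel and Scheible~\cite{AS} ask for which $d$ they exist over $\Q$, and recall two reasons to expect them to become scarce as $d$ grows. First, a conjecture of Shafarevich allows only finitely many $d$ over each number field. Second, Gritsenko, Hulek, and Sankaran~\cite{GHS} proved that $\KK_d$ is of general type for $d>122$ and for $d=92,100,108,114,116,120$.

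In these degrees, Lang's conjectures~\cite{lang} predict a proper closed \emph{exceptional set} in $\KK_d$ that contains every rational curve and all but finitely many points over each number field. Some Noether--Lefschetz divisors, such as the one parametrizing elliptic surfaces with a section, are unirational and so must lie in this set. One might guess that the exceptional set consists entirely of such loci. We therefore consider the following variant of the question in \cite{AS}.

\begin{questionintro}
Suppose that $\KK_d$ is of general type. Can a rational curve in $\KK_d$ pass through a Noether--Lefschetz general point? Can there be infinitely many such points over one number field?
\end{questionintro}

Our main result is that both can happen. A subvariety of $\KK_d$ is \emph{Hodge generic} if it lies in no proper special subvariety, and in particular in no Noether--Lefschetz divisor.

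\begin{theoremintro}
\label{thm:main}
Let $d\in\{100,130,142,148,158\}$, so that $\KK_d$ is of general type.
\begin{enumerate}
\item $\KK_d$ contains an irreducible Hodge generic uniruled subvariety of dimension at least $9$.
\item There are a number field $k$ and a nonisotrivial K3 surface over $k(t)$ with geometric Picard lattice $\langle d\rangle$. Outside a thin subset of $\P^1(k)$, its specializations have the same geometric Picard lattice. In particular, $\KK_d(k)$ has infinitely many Noether--Lefschetz general points.
\end{enumerate}
\end{theoremintro}

The earlier results of this kind known to us all come from projective models that make $\KK_d$ unirational. Terasoma~\cite{terasoma} treated complete intersections over $\Q$ by Hilbert irreducibility. Explicit examples and Zariski density over $\Q$ are due to van Luijk~\cite{vanluijk} for $d=4$. Auel and Scheible~\cite{AS}, building on work of Elsenhans and Jahnel, cover $d\le 8$, and de Vries~\cite{devries} gives examples with $d=10$. More generally, Terasoma's argument gives part (2) of the theorem whenever $\KK_d$ is unirational. This is known in various degrees up to $42$, through Mukai's models~\cite{mukai} and their successors, see \cite{FV}, \cite{meng}. To our knowledge, Theorem~\ref{thm:main} gives the first examples in which $\KK_d$ is of general type. The closest analogue is in dimension 2, where Elkies and Kumar~\cite{EK} used explicit equations to find nonmodular rational curves on Hilbert modular surfaces of general type.

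Our method is to start from a rational curve in $\KK_d$ that is as special as possible, and to deform it. We use a compact Shimura curve $C\cong\P^1$ on which the Hodge bundle has degree 2. Modular curves with this property underlie rigid Calabi--Yau threefolds studied by Doran, Harder, Novoseltsev, and Thompson~\cite{DHNT}. In the orbifold quotient of the period domain, $C$ has negative normal bundle and cannot move. In the coarse space, however, the normal bundle gains a pole wherever $C$ crosses the mirror of a reflection. If the corresponding roots span enough directions and satisfy enough linear relations, then $C$ moves, and its Picard rank drops from 19 to 1. This is a period-theoretic form of Friedman's criterion~\cite{friedman} for smoothing a nodal Calabi--Yau threefold. We prove what we need directly in Section~\ref{sec:def}.

The main difficulty is to embed $C$ so that it meets enough mirrors when $d$ is large. Twelve of the eighteen normal directions come from an icosahedral representation of the orbifold fundamental group of $C$, see Section~\ref{sec:ico}. This construction is modeled on the lattice of a symplectic automorphism of order 5, as described by Garbagnati and Sarti~\cite{GS}. The other six directions come from ten CM points on $C$ and determine $d$, see Section~\ref{sec:degrees}. All the calculations can be checked by hand. Finally, in Section~\ref{sec:points}, we descend to a number field.

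We do not control the field $k$, so the question of Auel and Scheible over $\Q$ itself remains open in these degrees. The five degrees are those we found by hand, and we do not claim that the list is complete.

\section{Prerequisites}
\label{sec:prereq}

We reverse the usual sign of the intersection form. The primitive cohomology of a K3 surface of degree $d$ is then
\[
T_d=U^2\oplus E_8^2\oplus\langle d\rangle,
\]
of signature $(19,2)$. A \emph{root} is a lattice vector $\delta$ of norm $\delta^2=2$, and $s_\delta$ is its reflection. Let $\DD$ be a component of $\{[\omega]\in\P(T_d\otimes\C):\omega^2=0,\ \omega\cdot\bar\omega<0\}$. Then $\KK_d$ is the quotient of $\DD$ by the group of isometries that preserve $\DD$ and act trivially on $T_d^\vee/T_d$. This group contains every $s_\delta$. The point $[\omega]$ is Noether--Lefschetz general if and only if $\omega^\perp\cap T_d=0$.

The variety $\KK_d$ has a natural model over $\Q$. The open subset $\KK_d^\circ$ of amply polarized surfaces without nontrivial automorphisms carries a universal family. For $d>2$ it contains every Noether--Lefschetz general point. See \cite[Ch.~5, 6, 15]{huybrechts} and \cite[\S2]{valloni}.

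\begin{lemma}
\label{lem:recognize}
Let $T$ be an even lattice of signature $(19,2)$ and determinant $d$, with $8\nmid d$. Suppose that $T^\vee$ contains a vector $u$ of norm $A/d$, where the integer $A$ is a nonzero square modulo each odd prime dividing $d$. Then $T\cong T_d$.
\end{lemma}

\begin{proof}
Let $q$ be the exact power of an odd prime $p$ dividing $d$. The vector $(d/q)u$ has norm $A(d/q)/q$, so it generates the $p$-part of $T^\vee/T$. The $p$-part of $T_d^\vee/T_d$ has a generator of norm $(d/q)/q$. As $A$ is a square modulo $q$, the two $p$-parts are isometric.

The form on $T/2T$ is alternating of odd dimension, so its radical has odd dimension. The 2-part of $T^\vee/T$ is therefore cyclic, of order 2 or 4. The two quadratic forms on $\Z/2$ have signatures $\pm1$ modulo 8, and the four on $\Z/4$ have signatures $1,3,5,7$. By Milgram's formula the 2-parts are thus isometric too. We conclude by \cite[Corollary~1.13.3]{nikulin}.
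\end{proof}

Next we describe the Shimura curve, referring to \cite{voight} for quaternion arithmetic. Let $\OO$ be an Eichler order of level 11 in the quaternion algebra over $\Q$ of discriminant 6, and let $\OO^1$ be its group of elements of norm 1. Give the group of trace zero elements of $\Z+2\OO$ the form $x^2=D(x)/132$, where $D(x)$ is the reduced norm. We denote this lattice by $S^\vee$ and its dual by $S$.

Locally, $S$ is a unit multiple of $A_3$ at 2, is the sum of a unimodular plane and $\langle p\cdot\text{unit}\rangle$ at $p=3,11$, and is unimodular elsewhere. Hence $S$ is even of signature $(1,2)$, with $S^\vee/S$ cyclic of order 132. Conjugation by $\OO^\times$ is trivial on $S^\vee/S$. For $p\mid 66$, conjugation by an Atkin--Lehner element of norm $p$ negates the $p$-part and fixes the others.

In $\Q(\sqrt{-19})$ the primes $2,3$ are inert and 11 splits, so $S^\vee$ has a vector with $D=19$. It generates $S^\vee/S$. Let $\rho:S^\vee/S\to\Z/132$ be the isomorphism sending it to 7. Since $19\equiv-5\cdot7^2 \pmod{264}$, we have
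\begin{equation}
\label{eq:rho}
D(x)\equiv-5\rho(x)^2 \pmod{264},\qquad x\cdot x'\equiv-\tfrac{5}{132}\rho(x)\rho(x')\pmod{\Z}.
\end{equation}

Let $\HH$ be a component of the period domain of $S$. It is an upper half plane, and a vector $x$ of positive norm determines a point of $\HH$, namely the period orthogonal to $x$. The compact curve $X=\OO^1\backslash\HH$ has no elliptic points, since 11 is inert in $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. The area formula gives $2g(X)-2=(2-1)(3-1)(11+1)/6=4$. The Atkin--Lehner involution of norm 66 has $h(-264)=8$ fixed points, so the quotient $C$ is isomorphic to $\P^1$, cf.\ \cite{ogg}.

The fixed points are determined by the vectors with $D=264$, which by \eqref{eq:rho} are the roots $\delta$ of $S$. The reflection $s_\delta$ is minus conjugation by $\delta$. Thus $C=\Gamma\backslash\HH$, where $\Gamma\subset O(S)$ is generated by $\OO^1/\pm1$ and one $s_\delta$. The group $\Gamma$ acts faithfully on $\HH$ and trivially on $S^\vee/S$. Its nontrivial point stabilizers are the groups $\langle s_\delta\rangle$, which lie over eight \emph{branch points} of $C$. As $C$ is simply connected, the $s_\delta$ generate $\Gamma$.

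\begin{lemma}
\label{lem:cm}
For
\[
(D,\rho)=(40,16),\ (40,-28),\ (120,36),\ (123,9),\ (195,15),\ (195,-51),
\]
the vectors of $S^\vee$ with these invariants form $2,2,4,2,4,4$ orbits under $\Gamma$, respectively. These eighteen orbits determine distinct points of $C$, none of them a branch point.
\end{lemma}

\begin{proof}
In each case $-D$ is a fundamental discriminant whose class number $h$ is the stated number. The primes $2,3$ do not split in $\Q(\sqrt{-D})$, and 11 splits. Let $r$ be the number of primes dividing 66 but not $D$. By Eichler's formula for optimal embeddings \cite[Ch.~30]{voight}, the vectors of reduced norm $D$ form $2^rh$ orbits under $\OO^\times$. The congruence $D\equiv-5\rho^2\pmod{264}$ has $2^r$ solutions in $\Z/132$, including the given one, and the Atkin--Lehner group permutes them transitively. So each solution accounts for $h$ orbits under $\OO^\times$.

The order $\OO$ has units of norm $-1$, and none of them commutes with such a vector. Hence there are $2h$ orbits under $\OO^1$. Since $264/D$ is not a square, the vectors do not lie over branch points. So $\Gamma$ acts freely on them, with $h$ orbits. Finally, the vectors are primitive, a point of $C$ determines a primitive vector up to $\pm\Gamma$, and the twelve residues $\pm\rho$ are distinct.
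\end{proof}

Let $\LL$ be the tautological line bundle on $\HH$. Each $s_\delta$ acts trivially on the fiber at its fixed point, so $\LL$ descends to $C$. We have $T_\HH=\Hom(\LL,\LL^\perp/\LL)$, and the square of $\LL^\perp/\LL$ is trivial. So the degree of $\LL$ is the orbifold canonical degree $-2+8/2=2$. We fix an isomorphism
\begin{equation}
\label{eq:cy}
\LL^{-1}\cong\Omega^1_C.
\end{equation}

\section{Icosahedral Lattice}
\label{sec:ico}

Let $\zeta=e^{2\pi i/5}$ and $\tau=(1+\sqrt5)/2$. The 120 roots of $H_4$, scaled to have norm 2, span a unimodular lattice over $\Z[\tau]$. Fix one of them, $\epsilon$. The 30 roots orthogonal to $\epsilon$ form a system $H_3$. They span the orthogonal complement $I_0$ of $\epsilon$, which has determinant $2\tau^{-2}$. Put $I=I_0\otimes_{\Z[\tau]}\Z[\zeta]$, with the induced Hermitian form $\langle\ ,\ \rangle$ and Hermitian dual $I^*$. The Weyl group $G=W(H_3)$, of order 120, acts on $I$.

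The quadratic spaces $I/(1-\zeta)I=I_0/\sqrt5I_0$ and $S/5S$ over $\F_5$ have dimension 3 and determinant 2 modulo squares. We identify them by an isometry. Reduction to this space, written $x\mapsto\bar x$ and $v\mapsto\bar v$, extends to $S^\vee$ and $I^*$. The space has 30 vectors of norm 2, 20 of norm $-1$, and 24 nonzero isotropic vectors.

A nonzero vector of $\sqrt5I_0$ has norm in $10\Z[\tau]$, so some conjugate of its norm is at least 10. Therefore
\begin{equation}
\label{eq:distinct}
\text{no difference of two distinct roots of $H_4$ lies in $\sqrt5I_0$.}
\end{equation}
In particular, the roots of $H_3$ reduce bijectively to the vectors of norm 2, and $G$ acts faithfully on $S/5S$. For a root $\delta\in S$, let $\alpha_\delta$ be the root of $H_3$ with $\bar\alpha_\delta=\bar\delta$.

Since the $s_\delta$ generate $\Gamma$, reduction modulo 5 gives a homomorphism $\Gamma\to G$, which sends $s_\delta$ to the reflection in $\alpha_\delta$. By strong approximation, $\OO^1$ acts on $S/5S\cong\mathfrak{sl}_2(\F_5)$ through all of $\mathrm{PSL}_2(\F_5)$. Hence $\Gamma\to G$ is surjective and $G=\pm\mathrm{PSL}_2(\F_5)$.

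Writing $\Tr$ for the trace from $\Q(\zeta)$ to $\Q$, we define a lattice with an action of $\Gamma$ by
\[
L=\{(x,v)\in S\oplus I:\bar x=\bar v\},\qquad (x,v)\cdot(x',v')=\tfrac15\bigl(x\cdot x'+\Tr\langle v,v'\rangle\bigr).
\]

To describe its discriminant group, note that every $v\in I^*$ is the projection of a vector $\tilde v$ in the $\Z[\zeta]$-span of $H_4$. Sending $v$ to $f(v)=\langle\tilde v,\epsilon\rangle \bmod 2$ identifies $I^*/I$ with $\Z[\zeta]/2=\F_{16}$. We write the nonzero elements of $\F_{16}$ as
\[
[i]=\zeta^i,\qquad [ij]=\zeta^i+\zeta^j\qquad(1\le i,j\le5,\ i\ne j).
\]
The $[ij]$ form two cosets of $\mu_5$: these are $\tau\mu_5$, where $i-j\equiv\pm1$, and $\tau^{-1}\mu_5$, where $i-j\equiv\pm2\pmod 5$. Let $\beta$ be the Hermitian trace form of $\Z[\zeta]$ reduced modulo 2. Then $\beta([i],[j])=1$ exactly when $i\neq j$, while $\beta([i],[jl])$ and $\beta([ij],[lm])$ count common indices modulo 2.

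\begin{proposition}
\label{prop:L}
The lattice $L$ is even, of signature $(13,2)$ and determinant $2112$.
\begin{enumerate}
\item For each root $\delta\in S$, the vectors $\delta_j=(\delta,\zeta^j\alpha_\delta)$, $1\le j\le 5$, are pairwise orthogonal roots of $L$. The element $s_\delta\in\Gamma$ acts on $L$ as the product of their reflections.
\item We have $L^\vee=\{(x,v)\in S^\vee\oplus I^*:\bar x=\bar v\}$. The \emph{label} $(\rho(x),f(v))$ identifies $L^\vee/L$ with $\Z/132\times\F_{16}$. Vectors $\ell,\ell'$ with labels $(\rho,f)$ and $(\rho',f')$ satisfy
\begin{equation}
\label{eq:pairing}
-132\,\ell\cdot\ell'\equiv\rho\rho'+66\,\beta(f,f')\pmod{132}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\Z[\zeta]$ we have $\Tr a\equiv4a\pmod{1-\zeta}$, so the form on $L$ is integral. It is even because $x^2$ and $\Tr\langle v,v\rangle$ are. The trace form on $I$ has determinant $125^3\cdot16$, and $L$ has index 125 in $S\oplus I$. Hence $\det L=132\cdot125^3\cdot16\cdot125^2/5^{15}=2112$.

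For (1), we have $\delta_j^2=(2+8)/5=2$, and $\delta_i\cdot\delta_j=(2-2)/5=0$ for $i\ne j$. The $\delta_j$ span $\Q\delta\oplus\Q(\zeta)\alpha_\delta$, which is the $(-1)$-eigenspace of $s_\delta$.

For (2), the displayed group pairs integrally with $L$, and its quotient by $L$ is $S^\vee/S\times I^*/I$, of order 2112. So it is $L^\vee$. The formula
\begin{equation}
\label{eq:proj}
\langle v,v'\rangle=\langle\tilde v,\tilde v'\rangle-\tfrac12\langle\tilde v,\epsilon\rangle\langle\epsilon,\tilde v'\rangle
\end{equation}
and \eqref{eq:rho} give $5\,\ell\cdot\ell'\equiv-5\rho\rho'/132+\beta(f,f')/2\pmod\Z$. Since $132\,\ell\cdot\ell'$ is an integer and 5 is prime to 132, we obtain \eqref{eq:pairing}.
\end{proof}

The CM points of Lemma~\ref{lem:cm} give short vectors in $L^\vee$. We say that $(x,v)$ \emph{lies over} the point of $C$ determined by $x$.

\begin{lemma}
\label{lem:short}
Choose a column of the table and any $f\in\F_{16}$ of the indicated shape.
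\[
\begin{array}{c|ccccccc}
\rho & 16 & -28 & -56 & 36 & 15 & -51 & 9\\
f & [ij] & [ij] & [ij] & [ij] & [ij] & [ij] & [i]\\\hline
D & 40 & 40 & 160 & 120 & 195 & 195 & 123\\
n & 124 & 124 & 100 & 108 & 93 & 93 & 81\\
\mu & 1 & 1 & 1 & 2 & 2 & 2 & 2
\end{array}
\]
Then $L^\vee$ has $\mu$ vectors with label $(\rho,f)$ and norm $2-n/132$, lying over distinct points of $C$. These are among the points of class $\rho$ in Lemma~\ref{lem:cm}, or of class $-28$ if $\rho=-56$. In each of the first six columns, the points used for $f\in\tau\mu_5$ are different from those used for $f\in\tau^{-1}\mu_5$.
\end{lemma}

\begin{proof}
There are 20 roots of $H_4$ that pair to 1 with $\epsilon$. By \eqref{eq:proj}, their projections $v\in I^*$ have $\langle v,v\rangle=3/2$, so $\Tr\langle v,v\rangle=6$. By \eqref{eq:distinct}, they reduce to all 20 vectors of norm $-1$. If $D(x)=123$, then $\bar x$ has norm $-1$, so $\bar x=\bar v$ for one such $v$. The vector $(x,\zeta^iv)\in L^\vee$ has $f=[i]$ and norm $123/660+6/5=2-81/132$. With Lemma~\ref{lem:cm}, this gives the last column.

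There are 12 roots that pair to $\tau$ with $\epsilon$, and they form one $G$-orbit. Their projections $v$ have $\langle v,v\rangle=2-\tau^2/2=(5-\sqrt5)/4$. Hence they reduce to 12 distinct nonzero isotropic vectors, and
\[
\Tr\langle v,v\rangle=\Tr\langle\tau v,\tau v\rangle=5,\qquad f(v)=\tau,\qquad f(\tau v)=\tau^{-1}.
\]
The isotropic vectors of $\mathfrak{sl}_2(\F_5)$ are the nilpotent matrices. The nonzero ones form two $G$-orbits of size 12. These orbits are interchanged by multiplication by the nonsquare $\tau\equiv3$, and also by conjugation by a matrix of nonsquare determinant.

Let $x$ be one of the vectors of Lemma~\ref{lem:cm} with $5\mid D$. Then $\bar x$ is nonzero and isotropic. According to its orbit, either the five vectors $(x,\zeta^iv)$ or the five vectors $(x,\zeta^i\tau v)$ lie in $L^\vee$, for a suitable $v$ as above. They have norm $D/660+1=2-n/132$, and their classes $f$ run through $\tau\mu_5$ or $\tau^{-1}\mu_5$, respectively.

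It remains to see that the two cases occur equally often. Take $p=2$ if $D=40$, and $p=3$ if $D=120$ or $195$. Conjugation by an Atkin--Lehner element of norm $p$ normalizes $\Gamma$ and preserves $D$. It preserves $\rho$, whose $p$-part is zero. As $p$ is not a square modulo 5, it interchanges the two cases. So each case accounts for half of the orbits in Lemma~\ref{lem:cm}. For $\rho=-56$, apply the same construction to $2x$, where $x$ has invariants $(40,-28)$.
\end{proof}

\section{The Five Degrees}
\label{sec:degrees}

We now glue $L$ to a positive definite lattice $M=\Z w_1\oplus\dots\oplus\Z w_6$ with a rational-valued form. Each $w_i$ is given a label in $L^\vee/L$, and labels are extended additively to $M$. The first four vectors are the same for every $d$. Their labels, and the matrix $Q=(132\,w_i\cdot w_j)$, are
\[
\begin{array}{c|c|rrrr}
 & \text{label} & w_1&w_2&w_3&w_4\\\hline
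w_1 & (16,[14]) & 124 & 58 & 12 & -18\\
w_2 & (16,[15]) & 58 & 124 & 12 & -18\\
w_3 & (9,[2]) & 12 & 12 & 81 & -6\\
w_4 & (36,[12]) & -18 & -18 & -6 & 108
\end{array}
\]
The vectors $w_5$ and $w_6$ are taken from the following list, in which all products are again multiplied by 132.
\[
\begin{array}{c|c|r|rrrr}
 & \text{label} & \text{norm} & w_1&w_2&w_3&w_4\\\hline
a & (-28,[34]) & 124 & 14 & -52 & 12 & 48\\
b & (-28,[14]) & 124 & 80 & 14 & 12 & -18\\
c & (-56,[14]) & 100 & 28 & -38 & 24 & 30\\
e & (15,[34]) & 93 & 42 & -24 & 3 & 12\\
m & (-51,[12]) & 93 & 42 & 42 & 3 & 12
\end{array}
\]
The choice for each $d$ is as follows. The last three columns are explained in the proof below.
\[
\begin{array}{c|ccr|rrr}
d & w_5 & w_6 & 132\,w_5\cdot w_6 & A & B & A'\\\hline
100 & c & e & 18 & 264 & -100 & 300\\
130 & c & m & 18 & 264 & 80 & 365\\
142 & e & m & 27 & 300 & 106 & 365\\
148 & b & e & 42 & 344 & 28 & 300\\
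158 & a & m & -24 & 341 & -123 & 365
\end{array}
\]
By inspection, $132\,w_i^2$ is the number $n$ attached to the label $(\rho_i,f_i)$ of $w_i$ in Lemma~\ref{lem:short}, and
\begin{equation}
\label{eq:glue}
132\,w_i\cdot w_j\equiv\rho_i\rho_j+66\,\beta(f_i,f_j)\pmod{132}.
\end{equation}

The vector $w_1-w_2$ has norm 1 and label $(0,[45])$, and in every case $w_5\cdot(w_1-w_2)=1/2$. Therefore
\begin{equation}
\label{eq:w7}
w_7=w_5-w_1+w_2
\end{equation}
has the same norm as $w_5$, and has label $(\rho_5,f_5+[45])$. Finally, put
\[
T=\{(\ell,w)\in L^\vee\oplus M:\ \ell\text{ and }w\text{ have the same label}\}.
\]

\begin{proposition}
\label{prop:T}
For each of the five degrees, $T\cong T_d$. Moreover, $T$ contains ten roots $(\ell,w)$ lying over distinct points of $C$, none of them a branch point, whose components $w$ are
\[
w_1,\ w_2,\ w_5,\ w_7,\quad w_3,\ w_3,\quad w_4,\ w_4,\quad w_6,\ w_6.
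\]
\end{proposition}

\begin{proof}
The form on $T$ is integral by \eqref{eq:pairing} and \eqref{eq:glue}. By Lemma~\ref{lem:short}, each of $w_1,\dots,w_7$ is the component of a vector of norm 2 in $T$. These vectors and $L$ generate $T$, so $T$ is even.

The labels of $w_3,w_4,w_6$ have $\mu=2$, which gives the ten roots. The classes $f_1,f_2$ lie in different cosets of $\mu_5$. So do $f_5,f_7$, which are $[14],[15]$ or $[34],[35]$. The five groups $\{w_1,w_2\}$, $\{w_5,w_7\}$, $\{w_3\}$, $\{w_4\}$, $\{w_6\}$ use five different classes of Lemma~\ref{lem:cm}. Thus the ten points are distinct and are not branch points.

It remains to identify $T$. The vector $w_1-w_2$ is orthogonal to $(w_1+w_2)/2$, $w_3$, $w_4$. The Gram matrix of the latter three, multiplied by 132, has determinant $33\cdot22836$ and inverse
\[
\begin{pmatrix}91&12&-18\\12&81&-6\\-18&-6&108\end{pmatrix}^{-1}
=\frac{1}{22836}\begin{pmatrix}264&-36&42\\-36&288&10\\42&10&219\end{pmatrix}.
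\]
It follows that $Q$ is positive definite and that $2112\det(Q/132)=692$. Using this inverse, one finds that the projections of $w_5,w_6$ orthogonal to $w_1,\dots,w_4$ have Gram matrix
\[
\frac1{692}\begin{pmatrix}A&B\\B&A'\end{pmatrix},
\]
with $A,B,A'$ as in the table. For checking, we record the scaled products with $(w_1+w_2)/2$, $w_3$, $w_4$, and their images under 346 times the inverse matrix.
\[
\begin{array}{c|c|c}
a & (-19,12,48) & (-52,70,149)\\
b & (47,12,-18) & (170,24,-28)\\
c & (-5,24,30) & (-14,112,100)\\
e & (9,3,12) & (42,10,46)\\
m & (42,3,12) & (174,-8,67)
\end{array}
\]
For example, the two vectors in row $a$ have dot product 8980, which gives
\[
A=\frac{692}{132}\Bigl(124-\frac{66^2}{132}-\frac{8980}{346}\Bigr)=341.
\]

In all five cases $AA'-B^2=692\,d$. Hence $M$ is positive definite, $T$ has signature $(19,2)$, and $\det T=2112\det M=d$. Let $u\in M\otimes\Q$ be orthogonal to $w_1,\dots,w_5$, with $u\cdot w_6=1$. Then $(0,u)\in T^\vee$ has norm $A/d$. We have
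\[
264\equiv2^2\ (\mathrm{mod}\ 65),\quad 300\equiv4^2\ (\mathrm{mod}\ 71),\quad 344\equiv14^2\ (\mathrm{mod}\ 37),\quad 341\equiv5^2\ (\mathrm{mod}\ 79),
\]
so Lemma~\ref{lem:recognize} gives $T\cong T_d$.
\end{proof}

\section{Deformation}
\label{sec:def}

Fix one of the five degrees and identify $T$ with $T_d$. There is an orthogonal decomposition
\[
T\otimes\C=(S\otimes\C)\oplus K,\qquad K=V\oplus W,\qquad V=I\otimes_\Z\C,\qquad W=M\otimes\C,
\]
and we choose the component $\DD$ to contain $\HH$. Let $\Gamma$ act trivially on $W$. By Proposition~\ref{prop:L}(1), it then acts on $T$ by products of reflections in roots, so we obtain a map $C\to\KK_d$. On $V$ it acts through $G$. The four embeddings of $\Q(\zeta)$ in $\C$ split $V$ into four irreducible 3-dimensional reflection representations of $G$, each defined over $\R$.

Call the ten points of Proposition~\ref{prop:T} \emph{marked}. Call $z\in\HH$ \emph{special} if it lies over a marked point or a branch point. To each special $z$ we attach a set $\Phi_z$ of pairwise orthogonal roots of $T$, all orthogonal to the period $z$.
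\begin{itemize}
\item If $z$ is fixed by $s_\delta$, then $\Phi_z=\{\delta_1,\dots,\delta_5\}$.
\item If $z$ lies over a marked point, then $\Phi_z$ consists of the unique $\Gamma$-translate of the chosen root whose $S$-component determines $z$. We write $\kappa_z$ for its $K$-component.
\end{itemize}
Let $R_z$ be the group generated by the reflections in $\Phi_z$. It contains the stabilizer $\Gamma_z$.

There may be further roots orthogonal to points of $\HH$, and $\KK_d$ may be singular along $C$. To avoid having to determine these, we divide a neighborhood of $\HH$ only by the reflections that we have chosen.

\begin{proposition}
\label{prop:normal}
There are a complex manifold $Y$ containing $C$ as a submanifold and a holomorphic map $Y\to\KK_d$ with the following properties.
\begin{enumerate}
\item Near a point of $C$ that is neither marked nor a branch point, $C\subset Y\to\KK_d$ is locally isomorphic to $\HH\subset\DD\to\KK_d$.
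\item The normal bundle $N$ of $C$ in $Y$ is the sheaf of $\Gamma$-equivariant $K$-valued $1$-forms on $\HH$ that are holomorphic, except for at most simple poles at the points $z$ over marked points, with residue in $\C\kappa_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=[\omega_z]$ be special, and write $\Phi_z=\{\gamma_1,\dots,\gamma_r\}$ with $r=1$ or 5. The $\gamma_j$ have the same $S$-component $x$. Let $\kappa_j$ be their $K$-components. A nearby period is uniquely of the form $[\omega_z+\xi+\lambda\bar\omega_z]$, where $\xi$ lies in $P=\{\omega_z,\bar\omega_z\}^\perp=\C x\oplus K$ and $\lambda$ is determined by $\xi^2$. In the coordinate $\xi$, the curve $\HH$ is the line $\C x$, and $R_z$ acts linearly. Put $y_j=\xi\cdot\gamma_j$. All the $y_j$ restrict to the same coordinate $s$ on $\C x$.

The quotient $P/R_z$ is smooth. Its coordinates are the $y_j^2$ together with a basis of invariant linear forms. The curve $\C x/\Gamma_z$ is embedded in it. Indeed, if $r=5$, then $y_1^2=s^2$ is a coordinate on this curve. If $r=1$, then $x$ is not proportional to $\gamma_1$, so some invariant linear form restricts to $s$. Moreover, every element of $R_z\smallsetminus\Gamma_z$ carries $\C x$ to a different line. For $r=1$ this holds because $\kappa_1\neq0$. For $r=5$ it holds because no nonempty proper subset of the fifth roots of unity has sum zero.

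Remove from $C$ small discs around the eighteen marked and branch points. Over the rest, take a thin $\Gamma$-invariant tubular neighborhood of $\HH$ in $\DD$ and divide by $\Gamma$, which acts freely there. Over a compact annulus around each removed disc, a sufficiently thin tube maps injectively and locally biholomorphically to $P/R_z$, by the previous paragraph. Use this map to glue in a neighborhood of the image of the disc in $P/R_z$. After shrinking to a Hausdorff neighborhood of the compact curve $C$, we obtain $Y$. The maps of the pieces to $\KK_d$ agree, and (1) holds by construction.

The normal bundle of $\HH$ in $\DD$ is $\Hom(\LL,K)$. So away from the eighteen points, \eqref{eq:cy} identifies $N$ with the sheaf of equivariant $K$-valued 1-forms.

At a special point, the pullback to $P$ of the tangent sheaf of $P/R_z$ is generated by the constant vector fields and the fields $\gamma_j/y_j$. Restrict to $\C x$ and project to $K$. We find that the pullback of $N$ to $\HH$ is the sheaf of meromorphic $K$-valued functions generated by $K$ and the $\kappa_j/s$. The sheaf $N$ is its $\Gamma_z$-invariant part. For $r=1$, multiplying by $ds$ gives (2). For $r=5$, the $\kappa_j$ span the $(-1)$-eigenspace $K^-$ of $s_\delta$ on $K=K^+\oplus K^-$. The invariant sections are then
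\[
K^+\otimes\C\{s^2\}\ \oplus\ K^-\otimes s^{-1}\C\{s^2\}.
\]
Multiplying by the generator $d(s^2)$ of $\Omega^1_C$ gives exactly the holomorphic equivariant forms.
\end{proof}

\begin{theorem}
\label{thm:deform}
There are a ball $\Delta\subset\C^8$ and a holomorphic map $F:\Delta\times\P^1\to\KK_d$ that restricts to $C\to\KK_d$ over $0\in\Delta$. The map $F$ has generic rank $9$, and its image contains a Noether--Lefschetz general point.
\end{theorem}

\begin{proof}
We first compute the cohomology of $N$. Let $\widetilde C\to C$ be the $G$-cover defined by the kernel of $\Gamma\to G$. This kernel acts freely on $\HH$. Let $N_0\subset N$ be the subsheaf of holomorphic forms, so that
\[
H^i(C,N_0)=\bigl(H^i(\widetilde C,\Omega^1)\otimes K\bigr)^G.
\]
Thus $H^1(C,N_0)=K^G=W$. Let $E$ be one of the four summands of $V$. It has no invariants, and its local monodromy at each of the eight branch points is a reflection. The Euler characteristic formula gives $\dim(H^1(\widetilde C,\C)\otimes E)^G=8-2\cdot3=2$. Since $E$ is real, the holomorphic part has dimension 1. As $C$ has genus 0, there are no holomorphic invariant $W$-valued forms. Hence $H^0(C,N_0)$ has a basis of four forms $\eta_E$, one with values in each summand $E$.

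Taking residues at the marked points gives an exact sequence
\[
0\to H^0(C,N_0)\to H^0(C,N)\to\C^{10}\to W\to H^1(C,N)\to0.
\]
By the residue theorem, the map $\C^{10}\to W$ sends the standard basis, up to a common scalar, to the ten vectors listed in Proposition~\ref{prop:T}. These span $W$. Therefore $H^1(C,N)=0$ and $h^0(C,N)=4+4=8$. The kernel of $\C^{10}\to W$ is spanned by the three relations between the two copies of $w_3$, $w_4$, $w_6$, and by the relation
\begin{equation}
\label{eq:rel}
w_1-w_2-w_5+w_7=0
\end{equation}
from \eqref{eq:w7}. Each of the ten vectors occurs in one of these four relations.

Kodaira's theorem~\cite{kodaira} says that a compact submanifold with $H^1(N)=0$ moves in a family over a ball $\Delta$ whose tangent space at 0 maps isomorphically to $H^0(N)$. After shrinking $\Delta$, our family is $\Delta\times\P^1$. Composing with $Y\to\KK_d$ gives $F$. Near $(0,z_0)$, with $z_0\in\HH$ general, $F$ lifts to a map $\omega$ from a polydisc to $\DD$.

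Next we compute the rank of $\omega$ at $(0,z_0)$. The four values $\eta_E(z_0)\in V$ are independent. Choose a coordinate $t$ on $C$ that is finite at the marked points. A section of $N$ with residues $c_p$ has $W$-component $\sum_pc_p\,w(p)\,dt/(t-t(p))$, where $w(p)$ is the vector attached to the marked point $p$. For the first three relations, the values at $z_0$ are nonzero multiples of $w_3,w_4,w_6$. For \eqref{eq:rel}, the coefficient of $w_5$ in the basis $w_1,\dots,w_6$ is
\[
\frac{dt}{t-t_7}-\frac{dt}{t-t_5}\neq0,
\]
where $t_5\neq t_7$ are the marked points carrying $w_5$ and $w_7$. So evaluation of $H^0(C,N)$ at $z_0$ is injective, and $\omega$ has rank 9.

Finally, suppose that $\nu\in T$ and that $\nu\cdot\omega$ vanishes identically. Restricting to $\HH$ shows that $\nu\in K$. Differentiating along $\Delta$ shows that $\nu\cdot\eta=0$ near $z_0$ for every $\eta\in H^0(C,N)$, and hence on all of $\HH$. The values of $\eta_E$ span a nonzero $G$-stable subspace of $E$, so they span $E$. Thus $\nu\perp V$, that is, $\nu\in W$. Now take residues of $\nu\cdot\eta$ for the sections given by the four relations. This shows that $\nu\cdot w_i=0$ for all $i$, so $\nu=0$.

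Each of the countably many nonzero $\nu\in T$ therefore cuts out a proper analytic subset of the polydisc. Any point outside their union has Noether--Lefschetz general image.
\end{proof}

\begin{remark}
The isomorphism \eqref{eq:cy} is the condition for the total space of a K3 fibration with nodal singular fibers to have trivial canonical bundle. In that language, the marked roots play the role of contractible rational curves in a Calabi--Yau threefold. The requirement that each of them occur in a relation corresponds to the smoothing condition in \cite{friedman}.
\end{remark}

\section{Rational points}
\label{sec:points}

We now pass from the analytic family of Theorem~\ref{thm:deform} to a curve over a number field. The last step is the argument of Terasoma~\cite{terasoma} and Serre, cf.\ Andr\'e~\cite[\S5]{andre}.

\begin{lemma}
\label{lem:thin}
Let $k$ be a number field, $U\subset\P^1_k$ a dense open subset, and $\mathscr X\to U$ a nonisotrivial smooth family of polarized K3 surfaces. Suppose that some complex fiber has Picard rank $1$. Then $\mathscr X_t$ has geometric Picard rank $1$ for all $t\in U(k)$ outside a thin set.
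\end{lemma}

\begin{proof}
By the theorem of the fixed part, the primitive classes with finite orbit under geometric monodromy form a Hodge substructure that becomes constant on a finite cover of $U$. On a fiber of Picard rank 1, the primitive rational Hodge structure is irreducible. Since the family is nonisotrivial, this substructure is zero. The same then holds with $\Q_\ell$-coefficients.

By Hilbert irreducibility for $\ell$-adic Lie extensions \cite[\S10.6]{serre}, for $t$ outside a thin set the absolute Galois group of $k$ and $\pi_1^{\text{\'et}}(U)$ have the same image in the automorphisms of $H^2_{\mathrm{prim}}(\mathscr X_{\bar t},\Q_\ell(1))$. A primitive divisor class has finite Galois orbit. For such $t$ it therefore has finite orbit under geometric monodromy, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $F(b,\cdot)$ of Theorem~\ref{thm:deform}, for $b\in\Delta$, lie in one irreducible component $\mathcal H$ of $\Hom(\P^1,\KK_d)$. We give $\mathcal H$ its reduced structure. It is a variety defined over $\Qbar$, and it parametrizes nonconstant maps. Let $Z$ be the closure of the image of $\mathcal H\times\P^1\to\KK_d$. Then $Z$ is irreducible and uniruled, has dimension at least 9, and contains a Noether--Lefschetz general point.

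Let $\mathbb E$ be the endomorphism field of the primitive Hodge structure at that point. The rank 21 is odd, so $\mathbb E$ is totally real. By Zarhin~\cite{zarhin}, the Hodge group is the Weil restriction of a special orthogonal group over $\mathbb E$ in $21/[\mathbb E:\Q]\ge3$ variables. The same holds at a Hodge generic point of any special subvariety through this point. Such a subvariety therefore has dimension $19$, $5$, or $1$. Since $\dim Z\geq 9$, the only special subvariety containing $Z$ is $\KK_d$. This proves (1).

Let $\mathcal U\subset\mathcal H\times\P^1$ be the preimage of $\KK_d^\circ$. It is an irreducible variety over $\Qbar$ carrying a smooth family of K3 surfaces. One complex fiber has Picard rank 1, so the geometric generic fiber does too. For a smooth proper family over a $\Qbar$-variety, some closed fiber has the same Picard rank as the geometric generic fiber, see \cite[Theorem~1.1]{MP}, \cite[\S5]{andre}. Hence there is a point $(h,t_0)\in\mathcal U(\Qbar)$ whose fiber has Picard rank 1.

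Let $k$ be a number field over which $h:\P^1\to\KK_d$ is defined, and pull back the universal family to $h^{-1}(\KK_d^\circ)$. The resulting family is nonisotrivial because $h$ is nonconstant. It is primitively polarized of degree $d$. Specialization to $t_0$ is injective on Picard lattices, so its generic fiber has geometric Picard lattice $\langle d\rangle$. By Lemma~\ref{lem:thin}, so does the fiber at every $t\in\P^1(k)$ outside a thin set. There are infinitely many such $t$, and $h$ has finite fibers. This proves (2).
\end{proof}

\end{document}
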